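\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\gH{\mathfrak H}
\def\gN{\mathfrak N}
\def\cD{\mathcal D}
\def\cR{\mathcal R}
\def\cM{\mathcal M}
\def\cG{\mathcal G}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bN{\mathbb N}
\def\bT{\mathbb T}
\def\l{\lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\ov{\overline}
\def\up{\upharpoonright}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real defect numbers]
{Symmetric operators with prescribed real defect numbers.
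Applications to differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a self-adjoint or maximal symmetric operator. We determine all
functions $r(\l)=\dim\Ker(A^*-\l)$, $\l\in\bR$, that arise from simple
symmetric restrictions $A\subset T$. The deficiency indices may be finite or
infinite, equal or unequal. This gives the exact form of a theorem of
Mogilevskii: an unbounded self-adjoint operator of multiplicity at most
$d<\infty$ has such a restriction with indices $(d,d)$ and $r=d$ on an open
interval $I$ if and only if it has no continuous spectrum in $I$ and its
eigenvalues in $I$ form a scattered set. We also show that the sets of real
energies at which a Sturm--Liouville equation on the half-line has a square
integrable solution are exactly the $F_\sigma$ sets, and we find all essential
spectra compatible with a given such set. This extends Remling's solution of
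the Hartman--Wintner problem.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a closed, densely defined, simple symmetric operator in a separable
Hilbert space $\gH$, with deficiency indices $n_\pm(A)$. Put
\[
d=d(A)=\min\{n_+(A),n_-(A)\},\qquad r_A(\l)=\dim\Ker(A^*-\l),\quad\l\in\bR .
\]
We ask what the real defect numbers $r_A(\l)$ say about the extensions of $A$.
Mogilevskii \cite[Theorem 3.5]{Mog} proved the following. If
$n_\pm(A)=d<\infty$ and $r_A=d$ on an open interval $I$ outside a countable
set, then each self-adjoint extension of $A$ has no continuous spectrum in $I$,
and its spectrum is nowhere dense there.

In this paper we answer the question with no assumption on $r_A$ or on the
deficiency indices. Let $T$ be an unbounded maximal symmetric (for instance,
self-adjoint) operator. Let $p_T(\l)=\dim\Ker(T-\l)$, and let $\mu$ and $m_T$ be
a scalar spectral measure and the multiplicity function of the self-adjoint
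part of $T$. Our main result, Theorem \ref{main}, says that for
$1\le d\le\infty$ the functions $r_A$ with $A\subset T$ and $d(A)=d$ are exactly
the sums $p_T+k$, where $k:\bR\to\{0,1,\dots,d\}$ and
\begin{itemize}
\item[(a)] $\{\l:k(\l)\ge j\}$ is an $F_\s$ set for every $j\in\bN$;
\item[(b)] $k(\l)+m_T(\l)\le d$ for $\mu$-almost all $\l$;
\item[(c)] $k(\l)+p_T(\l)=d$ for all real $\l$ outside the essential spectrum
$\s_e(T)$.
\end{itemize}
The principal point is that these three conditions are sufficient.

In the setting of \cite{Mog} this has the following consequences. The
continuous spectrum has multiplicity at most $d-r_A(\l)$. The spectrum is
nowhere dense in $I$ if and only if the exceptional set $\{\l\in I:r_A(\l)<d\}$
is meagre. If this set is countable, then the eigenvalues in $I$ form a
\emph{scattered} set, that is, each nonempty subset has an isolated point.
Together with the absence of continuous spectrum, this is all that can be said
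about an individual extension (Theorem \ref{exact}). For the absence of
continuous spectrum, countability cannot be replaced by any weaker condition on
the exceptional set (Remark \ref{sharp}).

The subject began with differential operators. Hartman and Wintner \cite{HW}
showed that the essential spectrum of a Sturm--Liouville operator is nowhere
dense in any interval of energies with square integrable solutions, and
conjectured that it does not meet such an interval. Higher order expressions
were treated in \cite{Wei,SWZ,Mog}; see also \cite{QC,HSZ}. The closest
predecessor of our existence results is due to Remling \cite{Rem}. He disproved
the conjecture by showing, through inverse spectral theory, that every closed
nowhere dense set occurs as the essential spectrum. Other counterexamples appear
in \cite{Mog}. These constructions concern constant $r_A=d$. In Theorem
\ref{pairs} we find all pairs $(r_A,\s_e)$ for finite equal indices and realize
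each of them by a smooth potential. In Theorem \ref{iso} we prescribe $r_A$
together with the unitary equivalence class of a scalar Sturm--Liouville
operator.

Parts of the necessity statement are known. For $d=1$ it is essentially
contained in the Aronszajn--Donoghue theory \cite{Aro,Don} and in the work of
Gordon \cite{Gor} and of del Rio, Makarov and Simon \cite{RMS} on forbidden
energies. Ruiz Caballero \cite{Rui} recently carried the $G_\delta$ argument of
\cite{RMS} over to finite equal indices; in our notation he studies the set
$\{k<d\}$. The $F_\s$ structure of point spectra in Hilbert space is also known
\cite{Nik,SS}. A different inverse result with a fixed self-adjoint operator is
due to Poltoratski \cite{Pol}: all its rank one perturbations are pure point if
and only if its spectrum is countable.

Our approach is geometric. A restriction of a self-adjoint $T$ is given by a
subspace $N$, and $k(\l)=\dim(N\cap\ran(T-\l))$. We construct $N$ one vector at
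a time. Each new vector depends linearly on the previous ones modulo
$\ran(T-\l)$ exactly when $\l$ lies in a prescribed $F_\s$ set.

\section{Preliminaries}
Dimensions take values in $\{0,1,\dots,\infty\}$, and ``countable'' includes
``finite''. The indicator of a set $X$ is $\chi_X$. A distance to the empty set
is taken to be $1$. For a self-adjoint $T$ we write $\s_p,\s_c,\s_d,\s_e$ for the
set of eigenvalues, the spectrum of the continuous part, and the discrete and
essential spectra. If $T$ is maximal symmetric but not self-adjoint, then
$\s_e(T)=\bR$.

We use three classical facts about subsets of $\bR$ \cite{Kur}. A meagre
$G_\delta$ set is nowhere dense. An uncountable $G_\delta$ set contains a Cantor
set, and so carries a continuous probability measure. A set is scattered if and
only if it is a countable $G_\delta$ set.

Let $T$ be maximal symmetric. Replacing $T$ by $-T$ if necessary, we assume that
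$\ran(T+i)=\gH$. Then $V=(T-i)(T+i)^{-1}$ is an isometry of $\gH$. By the Wold
decomposition, $V=U\oplus V'$, where $U$ is unitary on
$\gH_s=\bigcap_nV^n\gH$ and $V'$ is an orthogonal sum of unilateral shifts. The
part $V'$ is absent exactly when $T=T^*$. Let $P$ be the orthogonal projection
onto $\gH_s$.

We identify $\bR\cup\{\infty\}$ with the unit circle $\bT$ by
$\z=(\l-i)/(\l+i)$. The letters $\z,t$ denote the coordinate on the circle, and
$\l,\xi$ the coordinate on the line. The point $\z=1$ is called $\infty$. By the
spectral theorem we may assume that $U$ is multiplication by $t$ in
\begin{equation}\label{model}
\gH_s=\bigoplus_{j\ge1}L_2(S_j,\mu),\qquad \bT=S_1\supset S_2\supset\cdots,
\end{equation}
where $\mu$ is a finite Borel measure with $\mu(\{\infty\})=0$. The multiplicity
function is $m_T(t)=\#\{j:t\in S_j\}\ge1$. A subset of $\gH_s$ is
\emph{generating} if it lies in no proper reducing subspace of $U$. A finite set
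$f_1,\dots,f_d$ is generating if and only if $f_1(t),\dots,f_d(t)$ span the
$m_T(t)$-dimensional fibre of \eqref{model} for $\mu$-a.e.\ $t$.

For $\z\in\bT$ and a closed subspace $N\subset\gH$ put
\[
B_\z=1-\z V^*,\qquad \cR_\z=\ran B_\z,\qquad k_N(\z)=\dim(N\cap\cR_\z).
\]
If a vector lies in $\cR_\z$, so does its component in any reducing subspace of
$V$. We keep the notation $\cR_\z$ within such subspaces. In particular,
$\cR_\z=(t-\z)L_2(\mu)$ in the space $L_2(\mu)$.

The next lemma is standard. Formula \eqref{rpk} appears in the language of
boundary triplets in the proof of \cite[Proposition 3.1]{Mog}.

\begin{lemma}\label{cayley}
The closed restrictions of $T$ are the operators $A_N=T\up(T+i)^{-1}N^\perp$,
where $N\subset\gH$ is a closed subspace. The operator $A_N$ is densely defined
if and only if $k_N(\infty)=0$. In that case $d(A_N)=\dim N$,
\begin{equation}\label{rpk}
r_{A_N}(\l)=p_T(\l)+k_N(\l),\qquad\l\in\bR,
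\end{equation}
and $A_N$ is simple if and only if $PN$ is generating.
\end{lemma}

\begin{proof}
The map $T+i$ is unitary from $\cD(T)$ with the graph norm onto $\gH$, which
gives the first assertion. We have $\cD(A_N)=(V-1)N^\perp$ and
$\ran(A_N-\l)=(V-\z)N^\perp$. The orthogonal complement of $(V-\z)N^\perp$ is
$\{f:B_\z f\in N\}$, of dimension $\dim\Ker B_\z+k_N(\z)$. Here
$\Ker B_\z=\Ker(V-\z)$ equals $\Ker(T-\l)$ for real $\l$ and is trivial at
$\infty$. This proves the density criterion and \eqref{rpk}. The deficiency
indices of $A_N$ are $\dim N$ and $\dim N+\dim\Ker V^*$.

Finally, $A_N$ has a nontrivial self-adjoint part if and only if there is a
closed subspace $\mathfrak L\ne\{0\}$ of $N^\perp$ with
$V\mathfrak L=\mathfrak L$. Such subspaces are precisely the nonzero reducing
subspaces of $U$ orthogonal to $PN$.
\end{proof}

We also need two elementary constructions.

\begin{lemma}\label{weight}
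Let $\nu$ be a Borel measure on $\bT$, and let $K$ be an $F_\s$ set with
$\nu(K)=0$, each point of which has a neighbourhood of finite measure. There is
a Borel function $w:\bT\to[0,1]$ such that $w>0$ $\nu$-a.e., $\nu\{w\ne1\}\le1$,
and $w(t)\le C_\z|t-\z|$ for every $\z\in K$.
\end{lemma}

\begin{proof}
Write $K=\bigcup_{n\ge1}K_n$ with $K_n$ compact. Choose $\delta_n>0$ with
$\nu\{t:\dist(t,K_n)<\delta_n\}\le2^{-n}$, and put
$w(t)=\inf_n\min\{1,\dist(t,K_n)/\delta_n\}$. By the Borel--Cantelli lemma, for
a.e.\ $t$ only finitely many terms differ from $1$, and none is zero. The other
properties are immediate.
\end{proof}

\begin{lemma}\label{cover}
Let $G\subset\bT$ be a $G_\delta$ set and let $\Omega\supset G$ be open. There
are compact sets $J_s$ and open sets $O_s$, with
$J_s\subset O_s\subset\Omega$ $(s\in\bN)$, such that each point of $G$ lies in
$J_s$ for infinitely many $s$, and each point outside $G$ lies in $O_s$ for only
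finitely many $s$.
\end{lemma}

\begin{proof}
Write $G=\bigcap\Omega_n$ with open sets
$\Omega\supset\Omega_1\supset\Omega_2\supset\cdots$. Put
$\delta_n(t)=\min\{1,\dist(t,\bT\setminus\Omega_n)\}$, and enumerate the pairs
\[
J_{n,l}=\{2^{-l}\le\delta_n\le2^{1-l}\},\qquad
O_{n,l}=\{2^{-l-1}<\delta_n<2^{2-l}\},\qquad n,l\in\bN .
\]
For fixed $n$, a point of $\Omega_n$ lies in at least one $J_{n,l}$ and in at
most three $O_{n,l}$. A point outside $\Omega_n$ lies in none of them.
\end{proof}

\section{Symmetric operators with prescribed real defect numbers}
We first check the conditions (a)--(c) of the Introduction.

\begin{proposition}\label{nec}
Let $A_N$ be densely defined and simple, and let $d=\dim N$. Then $k=k_N$
satisfies {\rm(a)--(c)}.
\end{proposition}

\begin{proof}
(a) Fix a countable dense subset of $\gH$. For $n\in\bN$ and $x_1,\dots,x_j$ in
this subset, consider the set of those $\z$ for which there are $y_1,\dots,y_j$
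with
\[
\|y_a\|\le n,\qquad B_\z y_a\in N,\qquad
\bigl|\det[(B_\z y_a,x_b)]_{a,b=1}^j\bigr|\ge1/n .
\]
This set is closed, because balls are weakly compact and $B_\z$ is norm
continuous in $\z$. The union of these countably many sets is $\{k_N\ge j\}$.

(b) We may assume $d<\infty$. Let $f_1,\dots,f_d$ be a basis of $N$, and let
$W(t)\ge0$ be the $d\times d$ matrix with
$(W(t)h,h)=\|\sum_jh_j(Pf_j)(t)\|^2$. Since $PN$ is generating,
$\operatorname{rank}W=m_T$ a.e. Put $\Delta_\e=\{t:|t-\z|\le\e\}$. By the
Lebesgue--Besicovitch differentiation theorem, for $\mu$-a.e.\ $\z$,
\[
\lim_{\e\to0}\frac1{\mu(\Delta_\e)}\int_{\Delta_\e}W\,d\mu=W(\z),\qquad
\limsup_{\e\to0}\frac{\e}{\mu(\Delta_\e)}<\infty .
\]
Fix such a $\z$. If $\sum h_jf_j\in\cR_\z$, then $\sum h_jPf_j=(t-\z)y$ with
$y\in\gH_s$. Hence $\int_{\Delta_\e}(Wh,h)\,d\mu\le\e^2\|y\|^2$, and so
$W(\z)h=0$. Thus $k_N(\z)\le d-\operatorname{rank}W(\z)$.

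(c) If $\l\notin\s_e(T)$, then $T=T^*$, $p_T(\l)<\infty$ and
$\cR_\z=\Ker(T-\l)^\perp$. Since $N$ is generating, its projection to
$\Ker(T-\l)$ is onto. The kernel of this projection is $N\cap\cR_\z$.
\end{proof}

The converse rests on the following lemma. Note that the complement of $G$ may
have full measure.

\begin{lemma}\label{key}
Let $\mu$ be a finite Borel measure on $\bT$, let $\Sigma$ be the set of
non-isolated points of $\supp\mu$, and let $G\subset\Sigma$ be a $G_\delta$ set.
Let $u\in L_2(\mu)$ be nonzero a.e., and let $\cM\subset L_2(\mu)$ be a finite
dimensional subspace. Then there is $g\in L_2(\mu)$ such that
\[
g\in\bC u+\cR_\z\quad\text{for all }\z\notin G,\qquad
g\notin\cM+\cR_\z\quad\text{for all }\z\in G .
\]
If $\omega\ge0$ is continuous on an open set $\Omega\supset G$, one can also
require $\int_\Omega\omega^2|g|^2d\mu<\infty$.
\end{lemma}

\begin{proof}
If no weight is given, take $\Omega=\bT$ and $\omega=1$. Take $J_s,O_s$ from
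Lemma \ref{cover}, and open sets $O_s'$ with
$J_s\subset O_s'\subset\ov{O_s'}\subset O_s$. Put
\[
Z_s=\{h+(t-\z)y:\ \z\in J_s\cap\Sigma,\ h\in\cM,\ y\in L_2(\mu),\
\|h\|\le s,\ \|y\|\le s\}.
\]
By weak compactness of balls, $Z_s$ is closed in $L_2(\mu)$.

\emph{Claim. For each $s$ and $f\in L_2(\mu)$ there is $\f\in C^1(\bT)$,
supported in $O_s'$ and with $\|\f u\|$ as small as we please, such that
$f+\f u\notin Z_s$.}

Divide $\bT$ into $n$ half-open arcs of length $\delta=2\pi/n$. Call an arc
$\Delta$ \emph{good} if $\ov\Delta$ meets $J_s$ and
$\dim L_2(\Delta,\mu)=\infty$. For large $n$ all good arcs lie in $O_s'$. Every
$\z\in J_s\cap\Sigma$ lies in the closure of a good arc, since one of the (at
most two) arcs whose closure contains $\z$ has infinitely many points of
$\supp\mu$ in its interior. For each good arc choose a unit vector
$x_\Delta\in L_2(\Delta,\mu)$ orthogonal to $f$ and to $\cM$, and put
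\[
x=2s\delta\sum_\Delta x_\Delta,\qquad\text{so that}\qquad
\|x\|\le 2s\delta\sqrt n=4\pi s/\sqrt n .
\]
Suppose $f+x=h+(t-\z)y$ as in the definition of $Z_s$. For a good arc with
$\z\in\ov\Delta$ we get
\[
2s\delta=(f+x,x_\Delta)=|((t-\z)y,x_\Delta)|\le s\delta,
\]
which is impossible. So $f+x\notin Z_s$. The functions $\f u$ with $\f\in C^1$
supported in $O_s'$ are dense in $L_2(O_s',\mu)$, and $Z_s$ is closed. Taking
$n$ large and approximating $x$ proves the claim.

Now choose $g_s=\f_su$ recursively by the claim, so that
$\e_s:=\dist(g_1+\dots+g_s,Z_s)>0$ and
\begin{equation}\label{small}
\|g_s\|\le2^{-s}\min\{1,\e_1,\dots,\e_{s-1},\dist(O_s',\bT\setminus O_s)\},
\qquad\|\omega g_s\|\le2^{-s}.
\end{equation}
The last requirement can be met because $\omega$ is bounded on $O_s'$. Put
$g=\sum g_s$. Then $\omega g\in L_2(\Omega,\mu)$. Also
$\|\sum_{l>s}g_l\|\le\e_s/2$, so $g\notin Z_s$ for every $s$.

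Let $\z\in G$. If $g\in\cM+\cR_\z$, then $g\in Z_s$ for all large $s$ with
$\z\in J_s$. There are infinitely many such $s$, a contradiction.

Let $\z\notin G$. For the finitely many $s$ with $\z\in O_s$,
\[
g_s=\f_s(\z)u+(\f_s-\f_s(\z))u\in\bC u+\cR_\z,
\]
because $\f_s$ is Lipschitz. For all other $s$, \eqref{small} gives
$g_s=(t-\z)y_s$ with $\|y_s\|\le2^{-s}$. The sum of these terms therefore lies
in $\cR_\z$, and $g\in\bC u+\cR_\z$.
\end{proof}

For unequal deficiency indices we need an analogue for the shift $V=z$ in the
Hardy space $H^2$. There $\cR_\z$ is the local Dirichlet space of \cite{RS}.

\begin{lemma}\label{shift}
For any finite or infinite sequence of $G_\delta$ sets $G_j\subset\bT$ there are
nonzero pairwise orthogonal $g_j\in H^2$ such that, for every $\z\in\bT$:

{\rm1)} $g_j\in\cR_\z$ if $\z\notin G_j$;

{\rm2)} if a convergent sum $\sum c_jg_j$ lies in $\cR_\z$, then $c_j=0$
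whenever $\z\in G_j$.
\end{lemma}

\begin{proof}
In terms of Taylor coefficients, $a=B_\z b$ means
$a_n\z^n=b_n\z^n-b_{n+1}\z^{n+1}$. Hence $a\in\cR_\z$ if and only if the tails
$\tau_n(a)=\sum_{l\ge n}a_l\z^l$ exist and form an $\ell^2$ sequence. In that
case $\|b\|=\|\tau(a)\|_{\ell^2}$.

Apply Lemma \ref{cover} to each $G_j$, and merge the results into one sequence
$(J_s,O_s)$, the $s$-th pair coming from $G_{j(s)}$. Choose polynomials
$P_s\ne0$ with $|P_s|\ge1$ on $J_s$ and $|P_s|\le2^{-s}$ on $\bT\setminus O_s$.
To do so, approximate a continuous function by a trigonometric polynomial and
multiply by a power of $z$. Let $e_s=\deg P_s$, and let $\beta_s$ be the sum of
the moduli of the coefficients of $P_s$. Choose integers
$n_s\ge4^s(1+e_s)\beta_s^2$ with $n_{s+1}>2(n_s+e_s)$, and put
\[
Q_s=n_s^{-1/2}z^{n_s}P_s,\qquad g_j=\sum_{j(s)=j}Q_s .
\]
The $Q_s$ involve disjoint sets of powers of $z$, and $\|Q_s\|\le2^{-s}$. So the
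$g_j$ are nonzero and orthogonal. Moreover,
\[
\|\tau(Q_s)\|^2\le\frac{n_s+1}{n_s}|P_s(\z)|^2+\frac{e_s\beta_s^2}{n_s}
\le2|P_s(\z)|^2+4^{-s}.
\]
For $\z\notin G_j$ this gives $\sum_{j(s)=j}\|\tau(Q_s)\|<\infty$, and 1)
follows.

Let $a=\sum c_jg_j\in\cR_\z$. The sequence $\tau_n=\tau_n(a)$ is in $\ell^2$ and
is constant for $n_s/2\le n\le n_s$. Hence $n_s^{1/2}\tau_{n_s}\to0$, and
\[
|c_{j(s)}P_s(\z)|=n_s^{1/2}|\tau_{n_s}-\tau_{n_{s+1}}|\to0 .
\]
If $\z\in G_j$, then $|P_s(\z)|\ge1$ for infinitely many $s$ with $j(s)=j$. Thus
$c_j=0$.
\end{proof}

We can now prove the main result. It covers every simple symmetric operator,
since each has a maximal symmetric extension, which is necessarily unbounded.

\begin{theorem}\label{main}
Let $T$ be an unbounded maximal symmetric operator in a separable Hilbert space,
let $1\le d\le\infty$, and let $r:\bR\to\{0,1,\dots,\infty\}$. The following are
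equivalent.

{\rm1)} There is a closed, densely defined, simple symmetric operator
$A\subset T$ with $d(A)=d$ and $\dim\Ker(A^*-\l)=r(\l)$ for every $\l\in\bR$.

{\rm2)} $r=p_T+k$ for a function $k:\bR\to\{0,1,\dots,d\}$ such that
\begin{itemize}
\item[(a)] $\{k\ge j\}$ is an $F_\s$ set for every $j\in\bN$;
\item[(b)] $k+m_T\le d$ $\mu$-almost everywhere;
\item[(c)] $k+p_T=d$ on $\bR\setminus\s_e(T)$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication 1)$\Rightarrow$2) follows from Lemma \ref{cayley} and
Proposition \ref{nec}. Assume 2), and put $k(\infty)=0$. The sets $\{k\ge j\}$
are countable unions of compact sets, so they are $F_\s$ in $\bT$. By Lemma
\ref{cayley} it suffices to find a closed subspace $N$ such that $\dim N=d$,
$PN$ is generating and $k_N=k$. Let $\Sigma$ be the set of non-isolated points
of $\supp\mu$. If $T=T^*$, then $\infty\in\Sigma$, since $T$ is unbounded.

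When $d<\infty$ we make the following preparation. Put
\[
G_j=\{\z\in\bT:k(\z)\le d-j\},\qquad j=1,\dots,d .
\]
These are $G_\delta$ sets, and $\z$ lies in exactly $d-k(\z)$ of them. By (b),
$\mu(S_j\setminus G_j)=0$ for $j\le d$ and $\mu(S_j)=0$ for $j>d$. Lemma
\ref{weight}, applied to the restriction of $\mu$ to $S_j$, gives a vector $u_j$
in the $j$-th summand of \eqref{model} such that
\begin{equation}\label{uj}
u_j\ne0\ \text{ a.e. on }S_j,\qquad u_j\in\cR_\z\ \text{ for all }\z\notin G_j.
\end{equation}

\emph{Case 1: $T=T^*$ and $d<\infty$.} We apply Lemma \ref{key} $d$ times in the
first summand $L_2(\mu)$. First take $G=G_1\cap\Sigma$, $u=u_1$, $\cM=\bC u_1$,
and call the resulting function $g_1$. The sets $\{g_1+cu_1=0\}$, $c\in\bC$, are
pairwise disjoint up to null sets. So we can choose $c$ such that
$f_1=g_1+cu_1$ is nonzero a.e. For $j=2,\dots,d$ let $g_j$ be given by Lemma
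\ref{key} with
\[
G=G_j\cap\Sigma,\qquad u=f_1,\qquad\cM=\spn\{f_1,g_2,\dots,g_{j-1}\},
\]
and put $f_j=g_j+u_j$. Let $N_j=\spn\{f_1,\dots,f_j\}$, $N_0=\{0\}$ and $N=N_d$.
The matrix with columns $f_j(t)$ is triangular, with diagonal entries
$f_1(t),u_2(t),\dots,u_d(t)$. By \eqref{uj}, $N$ is generating.

We claim that for $\z\in\Sigma$,
\begin{equation}\label{dep}
f_j\in N_{j-1}+\cR_\z\iff\z\notin G_j .
\end{equation}
If $\z\notin G_1$, then $f_1\in\bC u_1+\cR_\z=\cR_\z$. If $\z\in G_1$, then
$g_1\notin\bC u_1+\cR_\z$, so $f_1\notin\cR_\z$. Now let $j\ge2$. If
$\z\notin G_j$, then $g_j\in\bC f_1+\cR_\z$ and $u_j\in\cR_\z$. Conversely, if
$f_j\in N_{j-1}+\cR_\z$, then projection to the first summand gives
$g_j\in\spn\{f_1,g_2,\dots,g_{j-1}\}+\cR_\z$, so $\z\notin G_j$.

By \eqref{dep}, for $\z\in\Sigma$ the image of $N$ in the algebraic quotient
$\gH/\cR_\z$ has dimension $d-k(\z)$. Taking the point $\infty$ shows that
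$\dim N=d$. Consequently $k_N=k$ on $\Sigma$, and $A_N$ is densely defined and
simple. A point outside $\Sigma$ is not in $\s_e(T)$, because all eigenvalues
have finite multiplicity. At such a point $k_N=d-p_T=k$, by Proposition
\ref{nec} and (c).

\emph{Case 2: $T=T^*$ and $d=\infty$.} We split $T$ into operators with simple
spectrum and apply Case 1.

First we partition $\bT$ into Borel sets $D_j$, $j\in\bN$, such that each point
of $\Sigma$ is a non-isolated point of the support of each measure
$\chi_{D_j}\mu$. Fix a countable base of open arcs. List the pairs $(j,\Delta)$,
where $\Delta$ is a basic arc meeting $\Sigma$, as a sequence
$(j(s),\Delta_s)$ in which every pair occurs infinitely often. If $\Delta_s$
contains infinitely many atoms, let $C_s$ consist of one of them, not chosen
before. Otherwise the continuous part of $\mu$ charges $\Delta_s$. In this case
choose an atom-free set $C_s'\subset\Delta_s$ of positive measure, with
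$\mu(C_s')\le\mu(C_l')/3$ for all earlier indices $l$ of this kind, and put
$C_s=C_s'\setminus\bigcup_{l>s}C_l'$. The sets $C_s$ are disjoint and have
positive measure. Take $D_j=\bigcup_{j(s)=j}C_s$, and add the rest of $\bT$ to
$D_1$. Then $\dim L_2(D_j\cap\Delta,\mu)=\infty$ for every basic arc $\Delta$
meeting $\Sigma$, as required.

Put $Y_j=\bigcup_{l=1}^j(D_l\cap S_{j-l+1})\supset D_j$. Each $t$ lies in exactly
$m_T(t)$ of these sets. Hence, up to unitary equivalence, $T=\bigoplus_jT_j$,
where the Cayley transform of $T_j$ is multiplication by $t$ in $L_2(Y_j,\mu)$.
Each $T_j$ is unbounded, has simple spectrum, and satisfies
$\s_e(T_j)=\Sigma\cap\bR$. Define
\[
k_j=\chi_{\{k\ge j\}}\ \text{ on }\Sigma\cap\bR,\qquad
k_j=2-p_{T_j}\ \text{ on }\bR\setminus\Sigma .
\]
Then $\{k_j\ge1\}=\{k\ge j\}\cup(\bR\setminus\Sigma)$ and
$\{k_j\ge2\}=\bR\setminus\s(T_j)$. So $k_j$ satisfies (a)--(c) for $T_j$ with
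$d=2$. Case 1 gives simple operators $A_j\subset T_j$ with
$r_{A_j}=p_{T_j}+k_j$.

The operator $A=\bigoplus A_j$ is simple, $d(A)=\infty$ and
$r_A=\sum_jr_{A_j}$. On $\Sigma\cap\bR$ this sum is $p_T+k=r$. At any other real
$\l$ it is infinite. So is $r(\l)$, since either $\l\notin\s_e(T)$ and (c)
applies, or $p_T(\l)=\infty$.

\emph{Case 3: $T\ne T^*$.} Identify one of the shift summands of $V$ with
multiplication by $z$ in $H^2$. If $d<\infty$, take $G_j$ and $u_j$ as above. If
$d=\infty$, put
\[
G_{2j-1}=\bT,\qquad G_{2j}=\{k<j\},\qquad u_{2j}=0,\qquad j\in\bN,
\]
and let $u_1,u_3,\dots$ be an orthonormal basis of $\gH_s$, completed by zeros
if necessary. In both cases the $u_j$ are orthogonal and form a generating set,
$u_j\in\cR_\z$ for $\z\notin G_j$, and $\#\{j:\z\notin G_j\}=k(\z)$.

Take $g_j$ from Lemma \ref{shift}, and let $N$ be the closed span of the nonzero
orthogonal vectors $f_j=u_j+g_j$. Then $\dim N=d$ and $PN$ is generating. The
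space $N\cap\cR_\z$ contains each $f_j$ with $\z\notin G_j$. By projection to
$H^2$ and Lemma \ref{shift}, 2), it lies in the closed span of these vectors.
Thus $k_N=k$.
\end{proof}

\begin{remark}
Taking $k\equiv\infty$ shows that every unbounded self-adjoint operator extends
a simple symmetric operator with $n_\pm(A)=\infty$ and $r_A\equiv\infty$. So for
infinite indices the condition $r_A\equiv d$ imposes no restriction on an
extension.
\end{remark}

\begin{corollary}\label{mult}
Let $A$ be simple with $d=d(A)<\infty$, and let $T$ be any maximal symmetric
extension of $A$. Let $I$ be an open interval, $1\le j\le d$, and
$X=\{\l\in I:r_A(\l)<j\}$. Then $X$ is a $G_\delta$ set, and:

{\rm1)} $m_T\le d-r_A$ almost everywhere with respect to the continuous part of
$\mu$;

{\rm2)} if $X$ is meagre, then $m_T\le d-j$ $\mu$-a.e.\ on a dense open subset
of $I$; in particular, the eigenvalues of multiplicity greater than $d-j$ are
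nowhere dense in $I$;

{\rm3)} if $T=T^*$ and $j=d$, then $\s(T)\cap I$ is nowhere dense if and only if
$X$ is meagre.
\end{corollary}

\begin{proof}
Write $r_A=p_T+k$ as in Theorem \ref{main}. Outside the countable set $\s_p(T)$
we have $r_A=k$, so (b) gives 1). The set $X$ is obtained by deleting countably
many points from the $G_\delta$ set $Y=\{\l\in I:k(\l)<j\}$, and hence is
$G_\delta$. If $X$ is meagre, then $Y$ is meagre and therefore nowhere dense.
Applying (b) on $I\setminus\ov Y$ gives 2). For $j=d$ this says
$\mu(I\setminus\ov Y)=0$, which is one half of 3). The other half follows from
$X\subset\s_e(T)$.
\end{proof}

The next theorem strengthens the conclusion of \cite[Theorem 3.5]{Mog} and shows
that no further strengthening is possible for an individual extension. Its
standing assumptions hold for every self-adjoint extension of a simple operator
with indices $(d,d)$.

\begin{theorem}\label{exact}
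Let $T$ be an unbounded self-adjoint operator with $m_T\le d<\infty$ a.e., and
let $I$ be an open interval. The following are equivalent:

{\rm1)} $T$ extends a simple symmetric operator $A$ with $n_\pm(A)=d$ and
$r_A=d$ everywhere on $I$;

{\rm2)} the same holds with $r_A=d$ on $I$ outside a countable set;

{\rm3)} $\s_c(T)\cap I=\emptyset$ and the set $\s_p(T)\cap I$ is scattered.

\noindent In this case $\s(T)\cap I=\ov{\s_d(T)}\cap I$.
\end{theorem}

\begin{proof}
Clearly 1) implies 2). Under 2), the set $Y=\{\l\in I:k(\l)<d\}$ is a countable
$G_\delta$ set, hence scattered. By (b), $\mu(I\setminus Y)=0$. This gives 3).

Assume 3). Put $k=d-p_T$ on the open set
$\Omega=I\cup(\bR\setminus\s_e(T))$, and $k=0$ elsewhere. Condition (c) is
clear. Condition (b) holds because $\mu$ is atomic on $\Omega$ and $m_T=p_T$ at
atoms. The set $\s_p(T)\cap\Omega=(\s_p(T)\cap I)\cup\s_d(T)$ is a countable
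$G_\delta$ set, so all its subsets are $G_\delta$. Hence
$\{k\ge j\}=\Omega\setminus\{p_T>d-j\}$ is $F_\s$ for $1\le j\le d$. Theorem
\ref{main} now gives 1).

Finally, the isolated points of a scattered set are dense in it, and they remain
isolated in its closure. This proves the last assertion.
\end{proof}

For example, an operator with pure point spectrum whose eigenvalues in $I$ are
the endpoints of the gaps of a Cantor set satisfies the conclusion of
\cite[Theorem 3.5]{Mog}, but is excluded by Theorem \ref{exact}.

In view of Corollary \ref{mult}, 3), one may ask whether an uncountable
exceptional set forces some extension of the given operator $A$ to have
continuous spectrum. It does not. To see this, recall the scalar model
\cite[Lemma 3.3]{Mog}. Let $\rho$ be a measure on $\bR$ with $\rho(\bR)=\infty$
and $\int(1+\xi^2)^{-1}d\rho<\infty$. Restrict multiplication by $\xi$ in
$L_2(\rho)$ by the condition $\int f\,d\rho=0$. The result is a simple symmetric
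operator $A_\rho$ with indices $(1,1)$, and
\begin{equation}\label{aron}
r_{A_\rho}(\l)=1\iff\rho(\{\l\})>0\ \text{ or }\
\int\frac{d\rho(\xi)}{(\xi-\l)^2}<\infty .
\end{equation}

\begin{proposition}\label{noconv}
For every compact $X\subset\bR$ of Lebesgue measure zero there is a simple
symmetric operator $A$ with $n_\pm(A)=1$ and $\{r_A=0\}=X$, all of whose
self-adjoint extensions have pure point spectrum.
\end{proposition}

\begin{proof}
For each $n$ cover $X$ by finitely many open intervals, each meeting $X$, of
total length less than $2^{-n}$. In each interval place an atom outside $X$,
with mass equal to the length of the interval. Add unit masses at the integers
outside $X$. Call the resulting measure $\rho$, and put $A=A_\rho$ and
\[
M(z)=\int\Bigl(\frac1{\xi-z}-\frac\xi{1+\xi^2}\Bigr)d\rho(\xi).
\]
The atoms accumulate only on $X$. So outside $X$ we have $r_A=1$, and all
self-adjoint extensions have discrete spectrum there. If $\l\in X$ lies in a
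covering interval of length $y$, then $\operatorname{Im}M(\l+iy)\ge1/2$, and this
happens for arbitrarily small $y$. Hence $r_A=0$ on $X$ by \eqref{aron}, and $M$
has no real boundary value at any point of $X$.

The multiplication operator has pure point spectrum. For any other self-adjoint
extension, the singular part of the spectral measure is carried by
$\{\l:M(\l+i0)=\theta\}$ for some real $\theta$ \cite{Aro,Don}. So neither the
singular nor the absolutely continuous part charges $X$.
\end{proof}

\section{Differential operators}
Consider first a formally self-adjoint differential expression $l[y]$ of even
order with matrix coefficients on an interval $(a,b)$, as in
\cite[Section 4]{Mog}. Both endpoints may be singular. Fix $c\in(a,b)$, and let
$L_0,L_{a0},L_{b0}$ be the minimal operators on $(a,b),(a,c),(c,b)$. Suppose that
$n_\pm(L_{a0})=d_a$ and $n_\pm(L_{b0})=d_b$. Let $r_a(\l)$ and $r_b(\l)$ be the
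numbers of linearly independent solutions of $l[y]=\l y$ in $L_2(a,c)$ and
$L_2(c,b)$, and put $\kappa=(d_a-r_a)+(d_b-r_b)$.

\begin{theorem}
Let $T$ be a self-adjoint extension of $L_0$, let $I$ be an open interval, and
let $X=\{\l\in I:\kappa(\l)>0\}$. Then $m_T\le\kappa$ almost everywhere with
respect to the continuous part of the spectral measure. The set $\s(T)\cap I$ is
nowhere dense if and only if $X$ is meagre. If $X$ is countable, then statement
{\rm3)} of Theorem \ref{exact} holds.
\end{theorem}

\begin{proof}
As in the proof of \cite[Theorem 4.1]{Mog}, the operator
$A=L_{a0}\oplus L_{b0}\subset T$ is simple, $n_\pm(A)=d_a+d_b$ and $r_A=r_a+r_b$.
Apply Corollary \ref{mult} and Theorem \ref{exact}.
\end{proof}

We turn to existence results for the equation
\begin{equation}\label{SL}
-y''+q(x)y=\l y,\qquad x\in(0,\infty),
\end{equation}
where $q$ is real and locally integrable on $[0,\infty)$. Let $\Lambda(q)$ be the
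set of real $\l$ for which \eqref{SL} has a nonzero solution in $L_2(0,\infty)$.
In the limit point case the minimal operator $L_0$ is simple, has indices
$(1,1)$, and $r_{L_0}=\chi_{\Lambda(q)}$. We then denote by $T_{q,h}$ its
self-adjoint extension given by $y'(0)=hy(0)$, $h\in\bR$.

Let $\f(x,z)$ solve \eqref{SL} with $\l=z$, $\f(0,z)=1$ and $\f'(0,z)=h$. For
compactly supported $f\in L_2(0,\infty)$ put
\[
\hat f(z)=\int_0^\infty f(x)\f(x,z)\,dx,\qquad
f^c(z)=\int_0^\infty f(x)\cos(x\sqrt z)\,dx .
\]
By the transformation operators \cite{Lev}, the functions $\hat f$ and the
functions $f^c$ form the same class. A measure $\rho$ is a \emph{spectral
measure} of $(q,h)$ if $\int|\hat f|^2d\rho=\|f\|^2$ for all such $f$. In the
limit point case $\rho$ is unique, and $f\mapsto\hat f$ extends to a unitary map
onto $L_2(\rho)$ which takes $T_{q,h}$ to multiplication by $\xi$ and $L_0$ to
$A_\rho$.

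Let $d\rho_0=\pi^{-1}\xi^{-1/2}\chi_{(0,\infty)}d\xi$. Denote by $\cG$ the class
of positive Borel measures $\rho$ on $\bR$ such that:
\begin{itemize}
\item[(G1)] $\int(1+\xi^2)^{-1}d\rho<\infty$, and
$\int_{-\infty}^0e^{x\sqrt{|\xi|}}d\rho<\infty$ for all $x>0$;
\item[(G2)] if $f^c=0$ $\rho$-a.e., then $f=0$;
\item[(G3)] as $n\to\infty$, the functions
$\int_{-\infty}^n\cos(x\sqrt\xi)\,d(\rho-\rho_0)(\xi)$ converge for $x>0$,
boundedly on bounded sets, to a function $\Phi_\rho$ which is locally absolutely
continuous on $[0,\infty)$.
\end{itemize}
We use the Gelfand--Levitan theorem in the form given by Levitan and Gasymov
\cite{LG} (see also \cite{Lev}): \emph{$\rho$ is a spectral measure of some pair
$(q,h)$ if and only if $\rho\in\cG$. The pair is determined by $\rho$, and
$q\in C^\infty[0,\infty)$ if $\Phi_\rho\in C^\infty[0,\infty)$.} This theorem
does not guarantee the limit point case, so we verify it separately.

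\begin{lemma}\label{GL}
Let $\rho\in\cG$, and let $\Pi$ be the set of its atoms. Let $K$ be an $F_\s$ set
with $\rho(K)=0$ and $K\supset\bR\setminus\supp\rho$. Then there is a pair $(q,h)$
in the limit point case whose spectral measure is equivalent to $\rho$ and for
which $\Lambda(q)=K\cup\Pi$. If $\Phi_\rho$ is $C^\infty$, so is $q$.
\end{lemma}

\begin{proof}
Let $\rho_1=\rho$ on $[0,\infty)$ and $d\rho_1=e^{-\xi^2}d\rho$ on $(-\infty,0)$.
Regard $d\mu=(1+\xi^2)^{-1}d\rho_1$ as a finite measure on $\bT$, and let
$\Sigma$ be as in Lemma \ref{key}. We have
$|t-\z|^2=4(\xi-\l)^2(1+\xi^2)^{-1}(1+\l^2)^{-1}$. So, for real $\l\notin\Pi$, a
function $v\in L_2(\mu)$ lies in $\cR_\z$ if and only if
$\int|v|^2(\xi-\l)^{-2}d\rho_1<\infty$.

Let $u=w$ be given by Lemma \ref{weight} for $K$ and $d\nu=e^{\xi^2}d\rho_1$. Let
$g$ be given by Lemma \ref{key} with
\[
G=(\Sigma\cap\bR)\setminus K,\qquad\cM=\bC u,\qquad\Omega=\bR,\qquad
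\omega=(1+\xi^2)e^{\xi^2}.
\]
Choose $c\ne0$ such that $v=u+cg$ is nonzero a.e., and put $d\rho'=|v|^2d\rho_1$.
Then $v\in\cR_\z$ at all points of $K$ and at no point of $G$. The remaining real
points are isolated in $\supp\rho$ and so belong to $\Pi$. Thus the right-hand
condition in \eqref{aron} holds for $\rho'$ exactly on $K\cup\Pi$.

Since $\bigl||v|^2-1\bigr|\le\chi_{\{u\ne1\}}+2|cg|+|cg|^2$ and
$\omega g\in L_2(\mu)$, we have $\int e^{\xi^2}d|\rho'-\rho_1|<\infty$. Therefore,
for every $x>0$,
\begin{equation}\label{mom}
\int e^{x\sqrt{|\xi|}}\,d|\rho'-\rho|<\infty,\qquad
\int_{-\infty}^0e^{x|\xi|}\,d\rho'<\infty .
\end{equation}
Hence $\rho'$ satisfies (G1) and (G3), and $\Phi_{\rho'}-\Phi_\rho$ is entire. It
satisfies (G2) because it is equivalent to $\rho$. So $\rho'$ is a spectral
measure of a pair $(q,h)$ with the asserted smoothness.

It remains to exclude the limit circle case. In that case
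$\f(\cdot,i)\in L_2(0,\infty)$, and there is a constant $C_0$ such that
\begin{equation}\label{eval}
|F(i)|\le C_0\|F\|_{L_2(\rho')}
\end{equation}
for all $F=\hat f$, and hence for all $F=f^c$. Fix $\tau>0$ and put $a=1+i\tau$.
Take $\eta\in C_0^\infty(\bR)$ with $0\le\eta\le1$ and $\eta=1$ near $0$, and let
\[
f_n(x)=\eta(x/n)(\pi a)^{-1/2}e^{-x^2/(4a)} .
\]
Then $f_n^c(z)\to e^{-az}$ for every $z\in\bC$. Two integrations by parts give
$|f_n^c(\xi)|\le C(1+\xi)^{-1}$ for $\xi\ge0$, and the Gaussian decay gives
$|f_n^c(\xi)|\le Ce^{C|\xi|}$ for $\xi<0$. Here $C$ does not depend on $n$. By
(G1), \eqref{mom} and dominated convergence, \eqref{eval} yields
\[
e^\tau\le C_0\Bigl(\int e^{-2\xi}d\rho'(\xi)\Bigr)^{1/2}<\infty .
\]
This is false for large $\tau$. So the limit point case holds, and
$\Lambda(q)=K\cup\Pi$ by \eqref{aron}.
\end{proof}

It follows that, for $d=1$, Theorem \ref{main} remains true within the class of
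Sturm--Liouville operators.

\begin{theorem}\label{iso}
Let $T=T_{q_0,h_0}$ be in the limit point case, with spectral measure $\rho$, and
let $\Lambda\subset\bR$. There is an operator $T_{q,h}$ in the limit point case,
unitarily equivalent to $T$ and with $\Lambda(q)=\Lambda$, if and only if
$\Lambda\supset\s_p(T)\cup(\bR\setminus\s(T))$ and $\Lambda\setminus\s_p(T)$ is an
$F_\s$ set of $\rho$-measure zero.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{main} with $d=1$. For sufficiency apply Lemma \ref{GL}
with $K=\Lambda\setminus\s_p(T)$.
\end{proof}

Finally, we prescribe the defect numbers together with the essential spectrum.
For finite indices the latter is the same for all self-adjoint extensions.

\begin{theorem}\label{pairs}
Let $d\in\bN$, let $r:\bR\to\{0,\dots,d\}$, and let $\Sigma\subset\bR$ be closed.
The following are equivalent:

{\rm1)} there is a simple symmetric operator $A$ with $n_\pm(A)=d$ and $r_A=r$
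whose self-adjoint extensions have essential spectrum $\Sigma$;

{\rm2)} all the sets $\{r\ge j\}$ are $F_\s$, $r=d$ outside $\Sigma$, and the set
$\{\l\in\Sigma:r(\l)=d\}$ has empty interior;

{\rm3)} statement {\rm1)} holds with $A$ the minimal operator of $-y''+Q(x)y$ in
$L_2((0,\infty);\bC^d)$, for some real diagonal matrix function
$Q\in C^\infty[0,\infty)$.
\end{theorem}

\begin{proof}
Clearly 3) implies 1). Theorem \ref{main} and Corollary \ref{mult} show that 1)
implies 2). Assume 2), first with $d=1$, and put $\Lambda=\{r=1\}$. We construct
a measure to which Lemma \ref{GL} applies.

Partition $[0,\infty)$ into the intervals $\Delta_l=[\xi_l,\xi_{l+1})$, where
$\xi_0=0$ and $\xi_{l+1}=\xi_l+e^{-\xi_l}$. In each component of
$\bR\setminus\Sigma$ choose a countable set whose accumulation points are exactly
the finite endpoints of that component. Add one point of
$\Delta_l\setminus\Sigma$ whenever this set is nonempty, and call the union
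$\Pi$. Then $\Pi\subset\bR\setminus\Sigma\subset\Lambda$, and the set of
accumulation points of $\Pi$ is $\partial\Sigma$.

For each open interval $J\subset\Sigma$ with rational endpoints, the set
$J\setminus\Lambda$ is a dense $G_\delta$ subset of $J$. So it carries a
continuous probability measure. Let $\mu$ be a finite measure obtained by
summing, with positive weights, these measures and the unit masses at the points
of $\Pi$. Then $\supp\mu=\Sigma\cup\Pi$, the non-isolated points of the support
form $\Sigma$, the atoms form $\Pi$, and $\mu(\Delta_l)>0$ for all $l$. The set
$K=\Lambda\setminus\Pi$ is $\mu$-null and contains $\bR\setminus\supp\mu$. It is
$F_\s$, since $\Pi$ is discrete and hence $G_\delta$.

Define an equivalent measure $\rho$ by
\[
d\rho=e^{-\xi^2}d\mu\ \text{ on }(-\infty,0),\qquad
d\rho=\frac{\rho_0(\Delta_l)}{\mu(\Delta_l)}\,d\mu\ \text{ on }\Delta_l .
\]
Condition (G1) is clear. If $f^c=0$ $\rho$-a.e., then $f^c$ has a zero in every
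$\Delta_l$. The number of these intervals in $[0,\xi]$ grows exponentially, while
$f^c$ is entire of order at most $1/2$. Hence $f=0$, which is (G2).

Since $\rho(\Delta_l)=\rho_0(\Delta_l)$, for complex $x$ we have
\[
\Bigl|\int_{\Delta_l}\cos(x\sqrt\xi)\,d(\rho-\rho_0)\Bigr|
\le\rho_0(\Delta_l)\,e^{-\xi_l}\,|x|^2e^{|x|\sqrt{\xi_l+1}} .
\]
The sum of these bounds converges locally uniformly in $x$. For real $x$, the
integral over a part of $\Delta_l$ has modulus at most $2\rho_0(\Delta_l)$, which
tends to $0$. The negative half-line contributes an entire function. So (G3)
holds with $\Phi_\rho$ entire. Lemma \ref{GL} now gives a smooth $q$ with
$\Lambda(q)=K\cup\Pi=\Lambda$ and $\s_e(T_{q,h})=\Sigma$.

For general $d$, put $\Lambda_j=\{r\ge j\}$, $\Sigma_d=\Sigma$, and
$\Sigma_j=\ov{\bR\setminus\Lambda_j}\subset\Sigma$ for $j<d$. Each pair
$(\chi_{\Lambda_j},\Sigma_j)$ satisfies 2) with $d=1$, and so is realized by a
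smooth potential $q_j$. Take $Q=\operatorname{diag}(q_1,\dots,q_d)$.
\end{proof}

\begin{remark}\label{sharp}
For $d=1$ and $r\equiv1$, condition 2) says that $\Sigma$ is nowhere dense. This
is the case settled by Hartman and Wintner \cite{HW} and Remling \cite{Rem}.
Taking instead any $F_\s$ set $\Lambda$ and $\Sigma=\ov{\bR\setminus\Lambda}$, we
see that the sets $\Lambda(q)$ are exactly the $F_\s$ subsets of $\bR$. For
instance, there is a smooth $q$ for which \eqref{SL} has a square integrable
solution at a real $\l$ if and only if $\l$ is rational.

In the proof one may add to $\mu$ any finite continuous measure carried by
$\bR\setminus\Lambda$. Consequently, every uncountable $G_\delta$ set
$X\subset I$ is the exceptional set $\{r_A<d\}$ of a differential operator $A$
having a self-adjoint extension with continuous spectrum in $I$. Exceptional
sets are always $G_\delta$. So countability is the weakest condition on the
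exceptional set that rules out continuous spectrum.
\end{remark}

\end{document}
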